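\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\edge}{edge}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\MAJ}{MAJ}
\DeclareMathOperator{\sq}{sq}
\allowdisplaybreaks

\title{BulkBoost: Near-optimal quantum boosting\\ by preparing examples in bulk}
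\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Boosting turns a weak learner, with runtime $W$ and advantage $\gamma$ over random guessing, into a learner with error $\epsilon$. The QuantumBoost algorithm of Abbas, Chen, Nguyen and de Wolf does this in runtime $\Ot(W/(\sqrt{\epsilon}\gamma^4))$, and its authors asked whether the fourth power can be lowered. We introduce BulkBoost, which has runtime $\Ot(W/(\sqrt{\epsilon}\gamma^3))$ for all values of the parameters and still needs no writable quantum-accessible memory. It prepares the examples for many iterations at once, and lets them share their evaluations of the weak hypotheses. We also show that this runtime is optimal for black-box boosting, up to logarithmic factors and in all three parameters simultaneously, when $W$ is at least about $1/\gamma^2$. The lower bound covers arbitrary aggregation rules if $\epsilon\le\gamma^2$, and majority votes of the usual size as soon as $\epsilon$ is polylogarithmically small.
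\end{abstract}

\section{Introduction}

Schapire's discovery that weak learning implies strong learning~\cite{Sch90}, followed by the algorithms of Freund~\cite{Fre95} and of Freund and Schapire~\cite{FS97}, made boosting a basic tool of learning theory. The input to a boosting algorithm is a training set $S=\{(x_i,y_i)\}_{i=1}^m$ with labels $y_i=f(x_i)\in\{-1,1\}$, together with a weak learner. Given examples from any distribution $D$, the weak learner spends time $W$ and returns a hypothesis $h$ with
\[
\Pr_{x\sim D}[h(x)=f(x)]\ge \frac12+\gamma .
\]
The booster calls it repeatedly, shifting weight towards the points on which the earlier hypotheses vote badly. After $T=O(\log(1/\epsilon)/\gamma^2)$ calls, the majority vote errs on less than an $\epsilon$-fraction of $S$. Smooth boosters~\cite{Ser03,Kal07,BHK09} also ensure that no example ever gets more than $O(1/\epsilon)$ times its original weight.

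The calls to the weak learner cost $TW$, but producing the examples for these calls can cost much more. Quantum algorithms for this task were given by Arunachalam and Maity~\cite{AM20} and by Izdebski and de Wolf~\cite{IdW23}. Most recently, Abbas, Chen, Nguyen and de Wolf~\cite{ACNW25} introduced QuantumBoost. Up to logarithms, its runtime is
\begin{equation}\label{eq:old}
\underbrace{W/\gamma^2}_{\text{examples}}\ \cdot\ \underbrace{1/\sqrt{\epsilon}}_{\text{amplification steps per example}}\ \cdot\ \underbrace{1/\gamma^2}_{\text{hypotheses evaluated per step}} .
\end{equation}
The first open question in~\cite{ACNW25} is whether the resulting $1/\gamma^4$ can be improved.

\subsection{Our results}

We show that it can, and that the right exponent is three.

\begin{theorem}[Informal: Empirical error and runtime of BulkBoost]\label{thm:informal-upper}
Given a training set and a classical or quantum $\gamma$-weak learner with runtime $W$, BulkBoost outputs a majority vote of $O(\log(1/\epsilon)/\gamma^2)$ weak hypotheses that has empirical error below $\epsilon$. Its runtime is
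\[
\Ot\bigg(\frac{W}{\sqrt{\epsilon}\,\gamma^3}\bigg).
\]
\end{theorem}

As with QuantumBoost, all distributions are smooth, and the only memory addressed in superposition is the read-only training set. The price of the speedup is space: BulkBoost holds $\Ot(W/\gamma)$ examples at a time instead of $W$.

\begin{theorem}[Informal: Optimality of BulkBoost]\label{thm:informal-lower}
Let $W\ge \mathrm{polylog}(1/(\epsilon\gamma))/\gamma^2$. There is a quantum $\gamma$-weak learner, using at most $W$ examples and hypothesis evaluations, for which black-box boosting to empirical error $\epsilon$ needs
\[
\widetilde{\Omega}\bigg(\frac{W}{\sqrt{\epsilon}\,\gamma^3}\bigg)
\]
queries to the training set and the hypotheses. This holds for every aggregation rule if $\epsilon\le\gamma^2$. It holds for majority votes of $O(\log(1/\epsilon)/\gamma^2)$ hypotheses if $\epsilon\le 1/\mathrm{polylog}(W)$.
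\end{theorem}

The formal versions are Theorems~\ref{thm:main} and~\ref{thm:lower}. The speedup comes from reducing the last factor of~\eqref{eq:old} to $1/\gamma$, which takes three ingredients.
\begin{enumerate}
\item \emph{Weights that are a smooth function of one vote count.} We replace the Bregman projections of~\cite{BHK09,ACNW25} by logistic weights with a moving threshold. The amplitude of an example can then be synthesized from phases proportional to its vote count. Such a phase needs only $\Ot(1/\gamma)$ evaluations of a hypothesis \emph{selected in superposition}.
\item \emph{Shared evaluations.} Without a writable quantum-accessible memory, selecting one of $T$ hypotheses in superposition costs as much as evaluating all of them, so the first ingredient alone gains nothing. However, when $1/\gamma$ examples query a block of $1/\gamma$ hypotheses in parallel, their queries are spread almost evenly. A sorting network can then serve all of them at amortized cost $\Ot(1)$.
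\item \emph{One batch for many iterations.} A single iteration may need too few examples to fill a batch. We therefore prepare a pool for $1/\gamma$ iterations in advance, before their distributions are known, and correct each example just before it is used.
\end{enumerate}

\subsection{Comparison with related work}

Table~\ref{tab} lists the runtimes, with $d$ the VC-dimension of the weak hypothesis class. To our knowledge, the bound of QuantumBoost was the best one without a dependence on $d$ or $m$, and we improve it by a factor $1/\gamma$ throughout. Bounds that involve $d$ can be smaller when $d$ is much smaller than $W$.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{lccc}
\hline
Boosting algorithm & Total runtime & Iterations & Ref.\\
\hline
AdaBoost & $\frac{W}{\gamma^2}+\frac{d}{\epsilon^2\gamma^4}$ & $\log(1/\epsilon)/\gamma^2$ & \cite{FS97}\\
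Kale's SmoothBoost & $\frac{W}{\epsilon\gamma^2}+\frac{d}{\gamma^4}+\frac{1}{\epsilon\gamma^6}$ & $\log(1/\epsilon)/\gamma^2$ & \cite{Kal07,BHK09}\\
Quantum AdaBoost & $\frac{W^{1.5}\sqrt d}{\epsilon\gamma^{11}}$ & $\log(1/\epsilon)/\gamma^2$ & \cite{AM20}\\
Quantum SmoothBoost & $\frac{W}{\epsilon^{2.5}\gamma^4}+\frac{\sqrt d}{\epsilon^{3.5}\gamma^5}$ & $1/(\epsilon\gamma^2)$ & \cite{IdW23}\\
QuantumBoost & $\frac{W}{\sqrt\epsilon\gamma^4}$ & $\log(1/\epsilon)/\gamma^2$ & \cite{ACNW25}\\
BulkBoost & $\frac{W}{\sqrt\epsilon\gamma^3}$ & $\log(1/\epsilon)/\gamma^2$ & This work\\
\hline
\end{tabular}
\caption{Runtimes up to polylogarithmic factors. The first five rows are as reported in~\cite{ACNW25}.}\label{tab}
\end{table}

Several of our tools have clear precedents. The schedule of one expensive step every $1/\gamma$ iterations comes from QuantumBoost. Logistic weights appear in~\cite{CSS02,BS07}, and our potential is a smoothed soft-margin objective in the spirit of~\cite{SS08}. That exponential weights of a sum of $1/\gamma^2$ terms can be produced with $\Ot(1/\gamma)$ queries is an idea of van Apeldoorn and Gily\'en~\cite{vAG19} for zero-sum games, where the iterates are kept in a writable quantum-accessible memory. Their game solver and later ones~\cite{BGJST23,SJLM26} have costs polynomial in the dimensions of the game, which here would be $m$ and the number of weak hypotheses. Sorting networks for parallel memory access are due to Beals et al.~\cite{BBG13}, and Huggins, Khattar and Wiebe~\cite{HKW25} propose amortizing data loading over parallel runs of amplitude amplification. Our algorithmic contribution is the load-balanced phase oracle of Lemma~\ref{lem:phase}, together with a booster that can always use it on a full batch.

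Among lower bounds, it is known that classical boosters need $\Omega(\log(1/\epsilon)/\gamma^2)$ weak hypotheses in general~\cite{Fre95}, although structured concept classes allow fewer calls~\cite{PT26}. Salmon, Strelchuk and Gur~\cite{SSG24} show that learning a class of VC-dimension $n$ needs $\Omega(n/\sqrt\epsilon)$ uses of an example-preparation unitary. Our bound additionally captures the cost of evaluating hypotheses. It uses a weak learner that gets advantage $\Omega(\sqrt{\lambda/n})$ on $n$ arbitrarily labeled points from $O(\lambda)$ quantum examples. Oliveira~\cite{Oli26} recently obtained this tradeoff for the uniform distribution on a known domain, also using limited independence and fourth moments. We need it for an unknown distribution on an unknown set of points, and use a different, collective measurement.

\paragraph{Organization:} Section~\ref{sec:prelim} fixes the model and collects known results. Section~\ref{sec:smooth} sets up our potential function, and Section~\ref{sec:alg} presents and analyzes BulkBoost. Section~\ref{sec:lower} proves the lower bound, and Section~\ref{sec:future} lists open questions. Two technical proofs are in Appendix~\ref{app}.

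\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown. The notation $\Ot$ hides factors polylogarithmic in all size parameters and inverse error parameters.

\subsection{Computational model}\label{sec:model}

We follow~\cite{ACNW25}. A classical RAM controls a quantum co-processor, and runtime is the number of classical operations plus the number of gates. The training set is stored in a read-only memory that can be queried in superposition (QCROM). There is no writable memory of this kind (QCRAM). Loading or moving one example costs $\Ot(1)$.

Hypotheses from the class $\cH$ are evaluated by an oracle $O_\cH:\ket{h,x,b}\mapsto\ket{h,x,b\oplus h(x)}$ of cost $\Ot(1)$, where signs are encoded as bits. We write $O_h$ for this gate applied to the stored name of a particular hypothesis $h$. Our algorithm uses only the gates $O_h$.

Let $U$ be the distribution of $x_i$ for uniformly random $i\in[m]$. The \emph{quantum example} for a distribution $D$ is
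\[
\ket{D}=\sum_x\sqrt{D(x)}\,\ket{x,f(x)} .
\]
We assume a circuit of cost $\Ot(1)$ for $\ket U$, as~\cite{ACNW25} does in identifying an index with its example. Such a circuit is immediate if examples carry their index. It also exists if the QCROM is sorted: binary search finds the interval of indices holding $x$, and the uniform superposition over that interval can then be erased.

BulkBoost leaves some qubits idle while the weak learner runs. At the end of Section~\ref{sec:runtime} we explain when this can be avoided.

\subsection{Weak learners and PAC learning}

The \emph{edge} of $h$ under $D$ is $\edge_D(h)=\E_{x\sim D}[f(x)h(x)]$. Accuracy $1/2+\gamma$ corresponds to edge $2\gamma$.

\begin{definition}[Weak learner]
An algorithm $\cW$ is a $\gamma$-weak learner for $f$ with failure probability $\delta_0$ if, for every distribution $D$, given $W$ copies of $\ket D$ it outputs some $h\in\cH$ that satisfies $\edge_D(h)\ge2\gamma$ with probability at least $1-\delta_0$. Each call is charged runtime $W$.
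\end{definition}

Classical learners are included, since they can measure their examples. The convention in~\cite{ACNW25} is $\delta_0=0$. We use two standard facts from VC-theory.

\begin{fact}[{\cite[Theorem 6.8 and Lemma 10.3]{SB14}}]\label{fact:vc}
\emph{(a)} For a family of events of VC-dimension $d$, a sample of size $O((d+\log(1/\delta))/\eta^2)$ suffices for all empirical frequencies to be within $\eta$ of the true probabilities, with probability at least $1-\delta$. \emph{(b)} Majority votes of $T$ functions from a class of VC-dimension $d$ form a class of VC-dimension $\Ot(Td)$.
\end{fact}

\subsection{Required quantum subroutines}

A circuit \emph{implements $V$ with error $\xi$} if, for every unit vector $\ket\psi$, it maps $\ket\psi\ket0$ to within Euclidean distance $\xi$ of $(V\ket\psi)\ket0$. Such errors add under composition. We treat single-qubit rotations and arithmetic as exact, since inverse-polynomial precision costs only polylogarithmic factors.

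\begin{theorem}[Amplitude estimation~\cite{BHMT02}]\label{thm:ae}
Suppose a circuit sets a flag qubit with probability $\mu$. Then $\sqrt\mu$ can be estimated within $\pm\eta$, with probability at least $1-\delta$, at $\Ot(\log(1/\delta)/\eta)$ times the cost of the circuit.
\end{theorem}

\begin{theorem}[Fixed-point amplitude amplification~\cite{YLC14}]\label{thm:aa}
Suppose the component of $\cA\ket{0}\ket0$ with second register $\ket0$ is $a\ket\psi\ket0$, where $\ket\psi$ is a unit vector and $a\ge a_0>0$. Then $\ket\psi\ket0$ can be prepared within distance $\xi$, up to a global phase, by a sequence of $O(\log(1/\xi)/a_0)$ operations. Each is $\cA$, $\cA^{-1}$, or a phase shift conditioned on one or both registers being zero. The sequence depends only on $a_0$ and $\xi$.
\end{theorem}

\begin{theorem}[Quantum signal processing~\cite{LC17,Haa19}]\label{thm:qsp}
Given $\tau\in[-1,1]$ and $\xi\in(0,1/2)$, one can compute in time $\mathrm{polylog}(1/\xi)$ a sequence of $O(\log(1/\xi))$ operations with the following property. Each operation is a gate on one auxiliary qubit, or an application of $V$ or $V^{-1}$ controlled by that qubit. For every unitary $V$ and every unit vector $\ket v$ with $V\ket v=e^{i\phi}\ket v$, the sequence maps $\ket0\ket v$ to within distance $\xi$ of $e^{i\tau\cos\phi}\ket0\ket v$.
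\end{theorem}

The version in~\cite{LC17} has a sine in place of the cosine. Multiplying $V$ by $\pm i$, which is a phase gate on the control qubit, converts one into the other.

\section{Smooth boosting with a moving threshold}\label{sec:smooth}

For hypotheses $h_1,\dots,h_t$, the \emph{margin} of a point is $F(x)=\gamma f(x)\sum_{j\le t}h_j(x)$. The majority vote can err only where $F(x)\le0$. Let
\[
w(u)=\frac1{1+e^u},\qquad \varphi(u)=\log(1+e^{-u}),\qquad\text{so that }\varphi'=-w .
\]
For a threshold $\theta\in\mathbb R$, we give $x$ the weight $w(F(x)-\theta)\in(0,1)$. The density of these weights, the distribution they induce, and our potential are
\begin{gather*}
\mu(F,\theta)=\E_{x\sim U}\,w(F(x)-\theta),\qquad P_{F,\theta}(x)=\frac{U(x)\,w(F(x)-\theta)}{\mu(F,\theta)},\\
\Psi(F,\theta)=\E_{x\sim U}\,\varphi(F(x)-\theta)-\epsilon\theta .
\end{gather*}
Raising $\theta$ restores the density, and so takes the place of a Bregman projection.

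\begin{lemma}[Properties of the potential]\label{lem:pot}
For all real-valued functions $F,\Delta$ and all $\theta\in\mathbb R$:
\begin{enumerate}
\item[(a)] $\Psi(0,\log\epsilon)\le\epsilon(1+\log(1/\epsilon))$.
\item[(b)] If $\mu(F,\theta)\le\epsilon/e$, then $\Psi(F,\theta+1)\le\Psi(F,\theta)$.
\item[(c)] $\Psi(F+\Delta,\theta)\le\Psi(F,\theta)-\mu(F,\theta)\big(1-\E_{x\sim P_{F,\theta}}\,e^{-\Delta(x)}\big)$.
\item[(d)] If $\Psi(F,\theta)\le0$, then $\Pr_{x\sim U}[F(x)\le0]<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The left-hand side equals $\log(1+\epsilon)+\epsilon\log(1/\epsilon)$.

(b) We have $\partial_\theta\Psi=\mu-\epsilon$. Since $w(u-s)\le e^sw(u)$ for $s\ge0$, the density is at most $\epsilon$ on the whole interval $[\theta,\theta+1]$.

(c) Average over $x\sim U$ the following inequality, which is also used in~\cite{CSS02}:
\[
\varphi(u+v)-\varphi(u)=\log\big(1+w(u)(e^{-v}-1)\big)\le w(u)(e^{-v}-1).
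\]

(d) If the probability were at least $\epsilon$, then, because $\varphi$ is positive and decreasing, we would have $\Psi\ge\epsilon\varphi(-\theta)-\epsilon\theta=\epsilon(\log(1+e^\theta)-\theta)>0$.
\end{proof}

Part (c) is what allows us to prepare examples early. To make progress, it suffices to run AdaBoost from the starting distribution $P_{F,\theta}$. The reweighting factor $e^{-\Delta}$ then involves only the new hypotheses.

\section{BulkBoost}\label{sec:alg}

Algorithm~\ref{alg} runs for $R$ epochs of $K$ iterations each, with parameters
\[
K=\Big\lfloor\frac1\gamma\Big\rfloor,\qquad R=\Big\lceil\frac{32(1+\log(1/\epsilon))}{\gamma}\Big\rceil,\qquad T=KR,\qquad N=\Big\lceil16W+64\log\frac{3T}\delta\Big\rceil .
\]
The functions $F$ and $\Delta$ are represented by classical lists of hypotheses. Throughout the algorithm, $|\Delta|\le\gamma K\le1$, $|F|\le R$ and $|\theta|\le R+1$.

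\begin{algorithm}[htb]
\caption{BulkBoost}\label{alg}
\begin{algorithmic}[1]
\Require Parameters $\gamma,\epsilon,\delta\in(0,1/2)$; training set $S$; $\gamma$-weak learner $\cW$ with runtime $W$.
\State Set $F\gets0$ and $\theta\gets\log\epsilon$.
\For{each of $R$ epochs}
 \While{$\theta<R$ and a fresh $\pm\sqrt\epsilon/10$ estimate of $\sqrt{\mu(F,\theta)}$ is below $\sqrt\epsilon/2$}\label{l:est}
  \State $\theta\gets\theta+1$.
 \EndWhile
 \State Prepare a pool of $KN$ copies of $\ket{P_{F,\theta}}$ using Theorem~\ref{thm:bulk}. Set $\Delta\gets0$.\label{l:pool}
 \For{each of $K$ iterations}
  \State Take $N$ unused copies from the pool.
  \State On each copy, set a flag with amplitude $e^{-(1+\Delta(x))/2}$ and measure the flag.\label{l:rej}
  \State Abort if fewer than $W$ flags are set.
  \State Run $\cW$ on $W$ of the flagged copies to get the next hypothesis $h_t$.
  \State $\Delta\gets\Delta+\gamma f h_t$.
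 \EndFor
 \State $F\gets F+\Delta$.
\EndFor
\State \Return $H=\MAJ(h_1,\dots,h_T)$.
\end{algorithmic}
\end{algorithm}

Line~\ref{l:rej} is quantum rejection sampling~\cite{ORR12}. It computes $\Delta(x)$ from $\ket{x,f(x)}$ with at most $K$ evaluations, rotates the flag, and uncomputes $\Delta(x)$. On an exact copy of $\ket{P_{F,\theta}}$, the flag is set with probability at least $e^{-2}>1/8$. The remaining state is then exactly $\ket{D^t}$, where
\begin{equation}\label{eq:Dt}
D^t(x)\ \propto\ P_{F,\theta}(x)\,e^{-\Delta(x)} .
\end{equation}

\subsection{Error bound for BulkBoost}

Call a run \emph{good} if it does not abort, all estimates in line~\ref{l:est} have the stated accuracy, and $\edge_{D^t}(h_t)\ge2\gamma$ for all $t$.

\begin{theorem}[Empirical error bound]\label{thm:error}
In a good run, every epoch has $\mu(F,\theta)\ge\epsilon/8$ at line~\ref{l:pool}, every $D^t$ satisfies $D^t(x)\le 60\,U(x)/\epsilon$, and $\Pr_{x\sim U}[H(x)\ne f(x)]<\epsilon$.
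\end{theorem}

\begin{proof}
The threshold is raised only when $\mu<(0.6)^2\epsilon<\epsilon/e$. By Lemma~\ref{lem:pot}(b), this never increases $\Psi$. When the while-loop ends, either $\mu\ge(0.4)^2\epsilon>\epsilon/8$, or $\theta\ge R\ge\max F$ and hence $\mu\ge1/2$. This proves the first claim, using only the accuracy of the estimates made so far. Since $|\Delta|\le1$, Equation~\eqref{eq:Dt} gives $D^t(x)\le e^2U(x)/\mu\le60\,U(x)/\epsilon$.

Now fix an epoch and let $Z=\E_{x\sim P_{F,\theta}}\,e^{-\Delta(x)}$, which starts at $1$. Since $e^{-z}\le1-z+z^2$ for $|z|\le1$, iteration $t$ multiplies $Z$ by
\[
\E_{x\sim D^t}\,e^{-\gamma f(x)h_t(x)}\le1-\gamma\edge_{D^t}(h_t)+\gamma^2\le1-\gamma^2 .
\]
As $K\ge1/(2\gamma)$, the epoch ends with $Z\le e^{-\gamma/2}\le1-\gamma/4$. By Lemma~\ref{lem:pot}(c), it lowers $\Psi$ by at least $\epsilon\gamma/32$. By part (a) and the choice of $R$, the final potential is at most $0$, and part (d) completes the proof.
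\end{proof}

\subsection{Overall runtime of BulkBoost}\label{sec:runtime}

The main task is to implement line~\ref{l:pool}. We first show how to write the vote of $L$ hypotheses into the phases of $B$ examples. Doing this directly takes $BL$ evaluations.

\begin{lemma}[Shared phase oracle]\label{lem:phase}
For hypotheses $h_1,\dots,h_L$ and $\alpha\in\mathbb R$, define
\[
\Gamma_\alpha\ket{x,y}=\exp\Big(i\alpha\, y\sum_{j=1}^Lh_j(x)\Big)\ket{x,y}\qquad\text{for all $x$ and all }y\in\{-1,1\}.
\]
For every $B\ge1$ and $\xi\in(0,1/2)$, the unitary $\Gamma_\alpha^{\otimes B}$ can be implemented with error $\xi$ using $\Ot\big((B+L)(1+|\alpha|L)\big)$ elementary gates and gates $O_{h_j}$.
\end{lemma}

\begin{proof}
Assume $\alpha\neq0$. We describe an ideal circuit, show that its queries are balanced, and then implement balanced queries cheaply.

\emph{The ideal circuit.} This part follows the conversion of probabilities into phases in~\cite{GAW19}. Fix a basis state $\ket{x,y}$ and let $s=y\sum_jh_j(x)$. Pad the votes to a string $z\in\{-1,1\}^{3L}$ by setting
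\[
z_j=yh_j(x)\ \ (j\le L),\qquad z_j=1\ \ (L<j\le2L),\qquad z_j=-1\ \ (2L<j\le3L).
\]
On an index register, let $\ket u$ be the uniform superposition over $[3L]$, and let $\ket{u_\pm}$ be the uniform superpositions over $\{j:z_j=\pm1\}$. The Grover operator $V=(2\ket u\bra u-I)\,\mathrm{diag}(z)$ preserves the plane spanned by $\ket{u_+}$ and $\ket{u_-}$, which contains $\ket u$. It acts there as a rotation with eigenvalues $e^{\pm i\phi}$, where
\[
\cos\phi=\bra u\mathrm{diag}(z)\ket u=s/(3L).
\]
Prepare $\ket u$, apply Theorem~\ref{thm:qsp} $r=\lceil3L|\alpha|\rceil$ times with $\tau=3L\alpha/r$ and error $\xi/(2Br)$, and unprepare $\ket u$. Up to this error, both eigenvectors acquire the same phase $e^{i\alpha s}$. Run this circuit in parallel on all $B$ examples, each with its own index register and auxiliary qubit. The result implements $\Gamma_\alpha^{\otimes B}$ with error $\xi/2$. It consists of $n_0=\Ot(r)$ \emph{query layers}, each applying a controlled $\mathrm{diag}(z)$ to all $B$ index registers, and of $\Ot(Br)$ other gates.

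\emph{The queries are balanced.} Fix a basis state of the $B$ example registers. Before any query layer, the state is a product over the $B$ copies, and each index register is supported on its plane. The states $\ket{u_\pm}$ have disjoint supports, each of size at least $L$ because of the padding. Measuring the index registers would therefore give independent outcomes $j_1,\dots,j_B$, each taking any particular value with probability at most $1/L$. Put
\[
\eta=\xi/(4n_0),\qquad c=\lceil6B/L+\log_2(3L/\eta^2)\rceil,
\]
and call $(j_1,\dots,j_B)$ \emph{balanced} if no value occurs more than $c$ times. A sum $X$ of independent indicator variables satisfies the Chernoff bound $\Pr[X\ge c]\le2^{-c}$ whenever $c\ge6\E X$. So the unbalanced part of the state has squared norm at most $3L\cdot2^{-c}\le\eta^2$.

\emph{Implementing a balanced layer.} Consider the following classical circuit.
\begin{enumerate}
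\item Form a record $(j_b,b,x_b)$ for each $b\in[B]$, and add $c$ dummy records with index $j$ for each $j\in[3L]$.
\item Sort by index, putting genuine records before dummies of the same index. Mark the first $c$ records of each index, by comparing each record with the one $c$ places earlier.
\item Sort the marked records to the front, in order of index. Positions $(j-1)c+1,\dots,jc$ now hold records with index $j$, whatever the input was.
\item For each $j\le L$, apply $O_{h_j}$ at these $c$ fixed positions and append the results to the records.
\item Sort the genuine records to the front, in order of $b$.
\end{enumerate}
On a balanced input all genuine records are marked, so the circuit finds $h_{j_b}(x_b)$ for every $b$ with $j_b\le L$. With Batcher's sorting network~\cite{Bat68}, its size is $\Ot(B+cL)=\Ot(B+L)$. Run it reversibly, apply the $B$ controlled signs, and run it backwards. This gives a diagonal unitary that agrees with the ideal layer on all balanced basis states. On the ideal state it therefore errs by at most $2\eta$.

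Replacing all layers adds error at most $2n_0\eta=\xi/2$. Both circuits are block diagonal with respect to the basis states of the example registers, so the error bounds extend to superpositions. The total size is $\Ot(r(B+L))$.
\end{proof}

To turn phases into amplitudes, we expand $\sqrt w$ in a Fourier series, as is done for smooth functions of Hamiltonians in~\cite{vAGGW20}. What matters is that the frequencies $\pi k/Q$ below stay logarithmic, however large the range $A$ is. The proof is in Appendix~\ref{app:fourier}.

\begin{lemma}[Low-frequency expansion]\label{lem:fourier}
Let $A\ge1$, $\eta\in(0,1/2)$, $Q=A+2\log(4/\eta)$ and $J=\lceil Q\log(2/\eta)\rceil$. There are coefficients $c_{-J},\dots,c_J$, each computable in time $\Ot(1)$, with $\Lambda:=\sum_k|c_k|=O(\log J)$ and
\[
\Big|\sqrt{w(u)}-\sum_{|k|\le J}c_ke^{-i\pi ku/Q}\Big|\le\eta\qquad\text{for all }u\in[-A,A].
\]
\end{lemma}

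\begin{theorem}[Preparing examples in bulk]\label{thm:bulk}
Let $F$ be the margin of at most $T$ hypotheses, and let $|\theta|\le R+1$. For every $B\ge1$ and $\xi\in(0,1/2)$, there is a circuit of cost
\[
\Ot\bigg(\frac{B+1/\gamma}{\sqrt\epsilon\,\gamma}\bigg)
\]
that prepares $\ket{P_{F,\theta}}^{\otimes B}$ within distance $\xi$, up to a global phase, provided that $\mu(F,\theta)\ge\epsilon/8$.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:fourier} with $A=3R$ and $\eta=\xi\sqrt\epsilon/(18B)$, so that $J=\Ot(1/\gamma)$. Let $\cA$ be the following unitary on an example register and a frequency register.
\begin{enumerate}
\item Prepare $\ket U$ and $\sum_k\sqrt{|c_k|/\Lambda}\,\ket k$.
\item Multiply $\ket k$ by $e^{i\arg c_k}e^{i\pi k\theta/Q}$.
\item Multiply $\ket{x,y}\ket k$ by $\exp\big(-i(\pi\gamma/Q)\,k\,y\sum_jh_j(x)\big)$.
\item Undo the preparation of the frequency register.
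\end{enumerate}
The component of $\cA\ket0\ket0$ with frequency register $\ket0$ is $\Lambda^{-1}\ket v\ket0$, where
\[
\ket v=\sum_x\sqrt{U(x)}\sum_kc_ke^{-i\pi k(F(x)-\theta)/Q}\ket{x,f(x)} .
\]
Since $|F-\theta|\le3R$, this vector is within $\eta$ of $\sqrt\mu\,\ket{P_{F,\theta}}$. Hence its norm is at least $\sqrt\epsilon/4$, and its normalization is within $2\eta/\sqrt\mu\le\xi/(3B)$ of $\ket{P_{F,\theta}}$. Apply Theorem~\ref{thm:aa} to each of $B$ copies, with $a_0=\sqrt\epsilon/(4\Lambda)$ and error $\xi/(3B)$. All copies follow the same sequence of operations, so we need $\Ot(1/\sqrt\epsilon)$ applications of $\cA^{\otimes B}$ and its inverse. We implement these with total error $\xi/3$, as follows.

Steps 1, 2 and 4 cost $\Ot(J)$ per copy, using generic circuits for states and diagonal unitaries of dimension $O(J)$. For step 3, write $k=\sum_l\kappa_lb_l$ in two's complement, with $O(\log J)$ bits $b_l$ and fixed integers $|\kappa_l|\le2J$. Then
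\[
ky=\sum_l\frac{\kappa_l}2\Big(y-(-1)^{b_l}y\Big).
\]
Split the hypotheses into at most $R$ blocks of size at most $K$. Step 3 becomes a product of $O(R\log J)$ operators $\Gamma_\alpha$, each for a single block. Half of them are conjugated by a CNOT from some $b_l$ to the label, and all of them have $|\alpha|\le\pi\gamma J/Q=O(\gamma\log(1/\eta))$. As $|\alpha|K=\Ot(1)$, Lemma~\ref{lem:phase} applies each of them to all $B$ copies at cost $\Ot(B+K)$.

Thus $\cA^{\otimes B}$ costs $\Ot(BJ+R(B+K))=\Ot((B+1/\gamma)/\gamma)$, and so does its inverse.
\end{proof}

\begin{theorem}[Runtime of BulkBoost]\label{thm:main}
Let $\gamma,\epsilon,\delta\in(0,1/2)$, and let $\cW$ be a $\gamma$-weak learner for $f$ with runtime $W$ and failure probability $\delta_0$. With probability at least $1-\delta-T\delta_0$, BulkBoost outputs a hypothesis with empirical error below $\epsilon$. It makes at most $T=O(\log(1/\epsilon)/\gamma^2)$ calls to $\cW$, uses no QCRAM, and has worst-case runtime
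\[
\Ot\bigg(\frac{W}{\sqrt\epsilon\,\gamma^3}\bigg).
\]
\end{theorem}

\begin{proof}
The threshold is raised at most $R+1+\log(1/\epsilon)\le2R$ times, so line~\ref{l:est} makes at most $3R$ estimates. For each we use Theorem~\ref{thm:ae} with failure probability $\delta/(9R)$. The underlying circuit prepares $\ket U$, computes $F(x)$ by evaluating all hypotheses, and sets a flag with probability $w(F(x)-\theta)$. It has cost $\Ot(T)$. In line~\ref{l:pool} we take $\xi=\delta/(3R)$.

For the analysis, replace the pool by the exact state whenever $\mu\ge\epsilon/8$. This changes all probabilities by at most $\delta/3$. As long as all estimates are accurate, the pools are then exact. In each iteration the number of set flags is binomial with mean at least $N/8\ge2W$. By the Chernoff bound, the iteration aborts with probability at most $e^{-N/64}\le\delta/(3T)$. Otherwise $\cW$ receives exactly $\ket{D^t}^{\otimes W}$ and fails with probability at most $\delta_0$. A union bound shows that the run is good with probability at least $1-\delta-T\delta_0$, and Theorem~\ref{thm:error} applies.

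Since $K,R=\Ot(1/\gamma)$ and $N=\Ot(W)$, the runtime is
\[
\underbrace{\Ot\Big(R\cdot\frac T{\sqrt\epsilon}\Big)}_{\text{estimates}}+\underbrace{\Ot\Big(R\cdot\frac{KN}{\sqrt\epsilon\,\gamma}\Big)}_{\text{pools}}+\underbrace{\Ot(TNK)}_{\text{rejection sampling}}+\underbrace{TW}_{\text{weak learner}}=\Ot\Big(\frac W{\sqrt\epsilon\,\gamma^3}\Big).\qedhere
\]
\end{proof}

Running BulkBoost with $\epsilon/2$ and $\delta/2$, and applying both parts of Fact~\ref{fact:vc}, gives the usual consequence for generalization.

\begin{corollary}[Generalization error]
Let $d$ be the VC-dimension of $\cH$. Suppose the training points are drawn independently from a distribution $D$. Then $m=\Ot(d/(\gamma^2\epsilon^2))$ points suffice for $\Pr_{x\sim D}[H(x)\ne f(x)]\le\epsilon$ to hold with probability at least $1-\delta-T\delta_0$, within the same runtime.
\end{corollary}

\paragraph{Idle qubits:} One may insist that the co-processor measures all its qubits at the end of each circuit. Theorem~\ref{thm:main} still holds in each of the following cases.
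\begin{itemize}
\item If $\cW$ is a quantum circuit, then the pool preparation and the $K$ iterations of an epoch form a single circuit. Measurements are deferred, a sorting network selects the flagged copies, and $O_\cH$ acts on the registers that hold the new names.
\item If $\cW$ uses classical examples, then the pool can be measured immediately.
\item If $W\ge1/\gamma$, then each iteration can prepare its own $N$ copies by Theorem~\ref{thm:bulk}, at the same total cost.
\end{itemize}

\section{A matching lower bound}\label{sec:lower}

A \emph{black-box booster} is any quantum algorithm that accesses the training set through QCROM queries and the hypotheses through $O_\cH$, possibly with names in superposition. It outputs a classical string $\sigma$ that describes a classifier
\[
H(x)=\Dec\big(\sigma,x,(h(x))_{h\in\cH}\big),
\]
where $\Dec$ is an arbitrary fixed function. This covers weighted votes, decision trees over hypotheses, and tables of exceptions.

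We count all queries to the QCROM and to $O_\cH$, including those made by the weak learner. Everything else is free, so the bound also applies to boosters with QCRAM. Our weak learner makes at most $W$ queries per call and is charged $W$, so this count is a lower bound on runtime. The weak learner is a black box here, and we do not bound the gate complexity of its measurement.

\begin{theorem}[Lower bound for black-box boosting]\label{thm:lower}
There are constants $c,C>0$ such that the following holds. Let $0<\gamma\le1/50$, $0<\epsilon\le1/200$, $0<\delta_0\le1/3$, $\ell=\log(1/\delta_0)$ and $W\ge C\ell^2/\gamma^2$. There are a training set size $m=\Theta(W/(\ell\epsilon\gamma^2))$ and a learner $\cW$, using at most $W$ quantum examples and $W$ queries to $O_\cH$, with the following property. Suppose a black-box booster makes at most $q$ queries, and reaches empirical error at most $\epsilon$ with probability at least $2/3$ whenever $\cW$ is a $\gamma$-weak learner for the target with failure probability $\delta_0$. Then:
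\begin{enumerate}
\item[(i)] $\displaystyle q\ge\frac{cW}{\ell}\min\Big\{\frac1{\sqrt\epsilon\,\gamma^3},\ \frac1{\epsilon\gamma^2}\Big\}$.
\item[(ii)] If the output is always a majority vote of at most $c/(\epsilon\gamma^2\log m)$ hypotheses from $\cH$, then $\displaystyle q\ge\frac{cW}{\ell\sqrt\epsilon\,\gamma^3}$.
\end{enumerate}
\end{theorem}

Take $\delta_0=1/(10T)$, so that Theorem~\ref{thm:main} applies and $\ell$ is logarithmic. Then (i) matches BulkBoost when $\epsilon\le\gamma^2$. Part (ii) covers all votes of $O(\log(1/\epsilon)/\gamma^2)$ hypotheses once $\epsilon\log(1/\epsilon)\log m$ is below a small constant.

The idea is to hide about $W/\gamma^2$ \emph{rare} points, forming a $\Theta(\epsilon)$-fraction of the training set. A family of hypotheses has bias $\Theta(\gamma)$ towards the correct label everywhere except on the rare points. Recognizing a rare point then costs $1/\gamma$ queries, and finding one costs $1/(\sqrt\epsilon\gamma)$. A booster need not locate the rare points explicitly. We show that one that cannot afford to do so must instead memorize a constant fraction of the labels.

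\subsection{The hard instance}

The weak learner has to handle distributions concentrated on the rare points, whose labels are arbitrary. It uses the following lemma, proved in Appendix~\ref{app:measure}.

\begin{lemma}[Weak learning on an unknown small set]\label{lem:measure}
Let $m\ge2$ and $1\le\lambda\le4n$. There is a family $\cG$ of functions $[m]\to\{-1,1\}$, closed under negation and with names of $O(\lambda\log m)$ bits, and a measurement on $O(\lambda)$ quantum examples with outcome $h\in\cG$, such that the following holds. For every $f$, and every $D$ that gives mass at least $1/2$ to some set of at most $n$ points,
\[
\Pr\Big[|\edge_D(h)|\ge\tfrac1{24}\sqrt{\lambda/n}\Big]\ge10^{-3}.
\]
\end{lemma}

For a small constant $c_0>0$, set
\[
\lambda=c_0W/\ell,\qquad n=\lambda/(96\gamma)^2,\qquad p=100\epsilon,\qquad \beta=8\gamma,\qquad m=\lfloor n/(2p)\rfloor .
\]
Then $\lambda\le4n$, $p\le1/2$, and the edge in Lemma~\ref{lem:measure} equals $4\gamma$. For large enough $C$ we also have $\lambda\ge1$ and $pm\ge10^4$.

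The domain is $[m]$, and the training set is $\{(x,y_x)\}_{x\in[m]}$ with $f(x)=y_x$. The hypothesis class is $\cH=\cG\cup\{g_1,\dots,g_k\}$, where $k$ is a large constant times $m$. For $x\in[m]$ and $j\in[k]$, draw independently
\[
y_x,\ u_{xj}\ \text{uniform in }\{-1,1\},\qquad \rho_x\sim\mathrm{Bernoulli}(p),\qquad \zeta_{xj}\sim\mathrm{Bernoulli}(\beta).
\]
Let $v_{xj}=y_x$ if $\zeta_{xj}=1$, and $v_{xj}=u_{xj}$ otherwise. The set of rare points is $E=\{x:\rho_x=1\}$, and
\[
g_j(x)=\begin{cases}u_{xj}&\text{if }x\in E,\\ v_{xj}&\text{if }x\notin E.\end{cases}
\]
We write $u_x=(u_{xj})_j$ and $v_x=(v_{xj})_j$. Since $\cG$ is fixed, the booster's classifier has the form $\Dec(\sigma,x,(g_j(x))_j)$.

The learner $\cW$ collects $O(\ell)$ candidates. It repeatedly picks a uniformly random $g_j$, and performs the measurement of Lemma~\ref{lem:measure} on fresh examples, keeping both $h$ and $-h$. It then measures $O(\ell/\gamma^2)$ further examples and returns the candidate with the largest empirical edge. This takes $O(\ell\lambda+\ell/\gamma^2)$ examples and $O(\ell^2/\gamma^2)$ evaluations. Both numbers are at most $W$ if $c_0$ is small and $C$ is large.

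\begin{claim}\label{claim:valid}
With probability at least $0.98$ over the instance, $\cW$ is a $\gamma$-weak learner for $f$ with failure probability $\delta_0$.
\end{claim}

\begin{proof}
By Chebyshev's inequality, $|E|\le2pm\le n$ except with probability $10^{-4}$. Condition on $y$ and $\rho$. The vectors $z^j=(y_xg_j(x))_{x\in[m]}$ are independent copies of a random vector $z$ with independent $\pm1$ coordinates. These have mean $0$ on $E$ and mean $\beta$ elsewhere.

Let $D(E)\le1/2$, so that $\E\langle D,z\rangle\ge4\gamma$, and put $Y=\langle D,z\rangle-\E\langle D,z\rangle$. A random sign with mean $b$ has variance $1-b^2$ and fourth central moment $(1-b^2)(1+3b^2)$. For $b^2\le1/3$, the latter is at most three times the squared variance. Hence $\E Y^4\le3(\E Y^2)^2$, and H\"older's inequality gives $\E|Y|\ge\sqrt{\E Y^2/3}$. On the other hand,
\[
\tfrac12\E|Y|=\E[Y\mathbf 1_{Y\ge0}]\le\sqrt{\E Y^2\cdot\Pr[Y\ge0]} .
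\]
It follows that $\Pr[\langle D,z\rangle\ge4\gamma]\ge1/12$. Halfspaces in $\mathbb R^m$ have VC-dimension $m+1$. So by Fact~\ref{fact:vc}(a), with probability at least $0.99$, \emph{every} $D$ with $D(E)\le1/2$ has at least $k/24$ hypotheses $g_j$ with edge at least $4\gamma$.

Suppose both events hold. If $D(E)>1/2$, Lemma~\ref{lem:measure} applies instead. Thus for every $D$, each repetition yields a candidate with edge at least $4\gamma$ with probability at least $10^{-3}$. Some repetition does so except with probability $\delta_0/2$. By Hoeffding's inequality, all empirical edges are within $\gamma$ of the true edges except with probability $\delta_0/2$. The returned candidate then has edge at least $2\gamma$.
\end{proof}

\subsection{Proof of the lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let
\[
q_0=\frac{m\sqrt p}{1536\,\beta}=\Theta\Big(\frac W{\ell\sqrt\epsilon\,\gamma^3}\Big).
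\]
If $q>q_0$, both claims hold, so assume $q\le q_0$. Run the booster on the random instance and define
\[
\hat y_x=\Dec(\sigma,x,u_x).
\]
On a rare point, this is the booster's prediction. On any other point, it is the prediction the classifier would make if the bias were removed from the votes.

\emph{Step 1: $\hat y$ is informative on rare points.} By Claim~\ref{claim:valid}, the empirical error exceeds $\epsilon$ with probability at most $1/3+0.02<0.355$. The expected number of misclassified rare points is therefore at most
\[
\epsilon m+0.355\,pm+\E\big||E|-pm\big|\le(0.01+0.355+0.01)\,pm=\tfrac38pm ,
\]
where we used $\E||E|-pm|\le\sqrt{pm}$ and $pm\ge10^4$. Equivalently,
\begin{equation}\label{eq:rare}
\frac1m\sum_x\Pr[\hat y_x=y_x\mid\rho_x=1]\ge\frac58 .
\end{equation}

\emph{Step 2: the booster hardly notices which points are rare.} We use an average-case form of the adversary method~\cite{Amb02}. Defer all measurements, and let $\psi_t$ be the booster's state after $t$ queries, just before the next query or the final measurement. Let $\psi_t^{x,b}$ be this state when $\rho_x$ is reset to $b$ and all other random variables are unchanged. Define
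\[
\Phi_t=\sum_x\E\big\|\psi_t^{x,1}-\psi_t^{x,0}\big\|^2,\qquad\text{so that }\Phi_0=0 .
\]
Let $\Pi_{xj}$ project onto the basis states that query $g_j(x)$, and let $I_{xj}$ indicate the event $u_{xj}\ne v_{xj}$. The two oracles in the term for $x$ differ only on the ranges of those $\Pi_{xj}$ with $I_{xj}=1$. So one query changes the inner product of the two states by at most $2\sum_jI_{xj}\|\Pi_{xj}\psi_t^{x,1}\|\,\|\Pi_{xj}\psi_t^{x,0}\|$. By the Cauchy--Schwarz inequality,
\[
\Phi_{t+1}-\Phi_t\le4\sqrt{S_1S_0},\qquad\text{where } S_b=\sum_{x,j}\E\big[I_{xj}\|\Pi_{xj}\psi_t^{x,b}\|^2\big].
\]
Among the variables belonging to $x$, the state $\psi_t^{x,1}$ depends only on $(y_x,u_x)$, and $\psi_t^{x,0}$ depends only on $(y_x,v_x)$. Moreover,
\[
\Pr[I_{xj}=1\mid y_x,u_x]\le\beta,\qquad\Pr[I_{xj}=1\mid y_x,v_x]\le\frac{\beta/2}{(1+\beta)/2}\le\beta .
\]
Since the $\Pi_{xj}$ are mutually orthogonal, it follows that
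\[
S_b\le\beta\sum_{x,j}\E\big[\|\Pi_{xj}\psi_t\|^2\bigm|\rho_x=b\big]\le\beta\sum_{x,j}\frac{\E\|\Pi_{xj}\psi_t\|^2}{\Pr[\rho_x=b]}\le\begin{cases}\beta/p&\text{if }b=1,\\2\beta&\text{if }b=0.\end{cases}
\]
Hence $\Phi_q\le6q\beta/\sqrt p\le m/256$, and the average of $\E\|\psi_q^{x,1}-\psi_q^{x,0}\|$ over $x$ is at most $1/16$. For fixed $(y_x,u_x)$, the event $\hat y_x=y_x$ is a fixed set of outputs $\sigma$. Its probabilities in two pure states differ by at most their Euclidean distance. So~\eqref{eq:rare} remains true with $\rho_x=0$ in place of $\rho_x=1$ and $9/16$ in place of $5/8$. Removing the conditioning gives
\begin{equation}\label{eq:all}
\frac1m\sum_x\Pr[\hat y_x=y_x]\ge\frac9{16}.
\end{equation}
Since $u$ is independent of $y$, the information about $y$ in~\eqref{eq:all} must come from $\sigma$.

\emph{Step 3: this takes many queries.} Fix $u,\zeta,\rho$, so that $y$ is still uniform. Each matrix entry of a query depends on at most one label. As in the polynomial method~\cite{BBCMW01}, the final state therefore has the form $\psi(y)=\sum_{|A|\le q}\hat\psi_A\prod_{x\in A}y_x$, where $\sum_A\|\hat\psi_A\|^2=1$. Writing $y^x$ for $y$ with coordinate $x$ flipped, Parseval's identity gives
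\[
\sum_x\E_y\|\psi(y)-\psi(y^x)\|^2=4\sum_A|A|\,\|\hat\psi_A\|^2\le4q .
\]
We also have $\Pr[\hat y_x=y_x]\le\frac12+\frac12\E_y\|\psi(y)-\psi(y^x)\|$. Thus the left-hand side of~\eqref{eq:all} is at most $\frac12+\sqrt{q/m}$, which forces $q\ge m/256$. This proves (i).

\emph{Step 4: this takes a long output.} Suppose $\sigma$ takes at most $2^b$ values, and let $H_2$ be the binary entropy function. Independence of the labels, Fano's inequality, concavity of $H_2$ and~\eqref{eq:all} give
\[
b\ge I(y;\sigma\mid u)=I(y;\sigma,u)\ge\sum_xI(y_x;\hat y_x)\ge m\big(1-H_2(7/16)\big)\ge m/100 .
\]
A majority vote of at most $T'$ hypotheses from $\cH$ is described by $O(T'\lambda\log m)$ bits. Hence $T'=\Omega(m/(\lambda\log m))=\Omega(1/(\epsilon\gamma^2\log m))$. For small enough $c$, this contradicts the assumption in (ii). So in that case $q>q_0$.
\end{proof}

\section{Future work}\label{sec:future}

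Our results leave several questions open.
\begin{itemize}
\item Theorem~\ref{thm:lower} needs $W$ to be at least about $1/\gamma^2$, so that the weak learner can test its candidates. Is BulkBoost also optimal for smaller $W$, or among voting algorithms when $\epsilon$ is constant?
\item The hard weak learner makes essential use of quantum examples. Can learners that use classical examples be boosted faster?
\item Can the measurement of Lemma~\ref{lem:measure} be implemented with $\Ot(\lambda)$ gates? This would extend the lower bound to weak learners given as explicit circuits of size $W$.
\item What is the optimal runtime when the VC-dimension $d$ is included as a fourth parameter?
\end{itemize}

\appendix
\section{Proofs}\label{app}

\subsection{Low-frequency expansion of the amplitudes}\label{app:fourier}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
Let $Z$ be a random variable with density $\frac12e^z(1+e^z)^{-3/2}$. Then $\Pr[Z>u]=\sqrt{w(u)}$, and $\Pr[|Z|\ge t]\le2e^{-t/2}$ for $t\ge0$. Substituting $s=e^z$ turns its characteristic function into a Beta integral:
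\[
\chi(\omega)=\E e^{i\omega Z}=\frac12\int_0^\infty\frac{s^{i\omega}\,ds}{(1+s)^{3/2}}=\frac{\Gamma(1+i\omega)\,\Gamma(\frac12-i\omega)}{\sqrt\pi},
\]
where $\Gamma$ is the Gamma function. By the reflection formula, $|\chi(\omega)|^2=\pi\omega/(\sinh\pi\omega\,\cosh\pi\omega)\le2e^{-\pi|\omega|}$. In particular, $|\chi(\omega)|\le2e^{-|\omega|}$.

Let $\sq$ be the $2Q$-periodic function that equals $1$ on $(0,Q]$ and $0$ on $(-Q,0]$, and put $a(u)=\E\sq(Z-u)$. We have $\sq(Z-u)=\mathbf 1_{Z>u}$ unless $|Z-u|\ge Q$. So for $|u|\le A$,
\[
|a(u)-\sqrt{w(u)}|\le\Pr[|Z|\ge Q-A]\le\eta/2 .
\]
The function $a$ is continuous and periodic. By Fubini's theorem, its coefficient of $e^{-i\pi ku/Q}$ is
\[
c_0=\frac12,\qquad c_k=\frac{\chi(\pi k/Q)}{\pi ik}\ \text{ for odd }k,\qquad c_k=0\ \text{ otherwise}.
\]
These coefficients are absolutely summable, so the series converges to $a$ everywhere. Since $J\ge Q$, truncation at $J$ adds error at most
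\[
\sum_{|k|>J}|c_k|\le\frac4{\pi J}\int_J^\infty e^{-\pi t/Q}\,dt\le e^{-\pi J/Q}\le\eta/2 .
\]
Finally, $|\chi|\le1$ gives $\Lambda=O(\log J)$. Each coefficient needs two values of the Gamma function at arguments of size $O(\log(1/\eta))$, which take polylogarithmic time at inverse-polynomial precision.
\end{proof}

\subsection{Weak learning on an unknown small set}\label{app:measure}

\begin{proof}[Proof of Lemma~\ref{lem:measure}]
Let $N_0=\lceil2000\lambda\rceil$. Let $\cG$ be the standard $(2N_0+4)$-wise independent family that outputs one bit of a polynomial of degree below $2N_0+4$ over the field of size $2^{\lceil\log_2m\rceil}$. It is closed under negation, and its names have $O(\lambda\log m)$ bits. Sums and averages over $\cG$ range over names.

Apply a Hadamard gate to the label of $\ket D$ and measure the label. With probability $1/2$, this leaves the state $\ket\phi=\sum_x\sqrt{D(x)}f(x)\ket x$. Doing so for $N'\sim\mathrm{Poisson}(2\lambda)$ examples gives $N\sim\mathrm{Poisson}(\lambda)$ copies of $\ket\phi$. We first analyze a procedure with no bound on $N'$, and truncate it at the end.

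\emph{The measurement.} Identify the symmetric subspace of $(\mathbb C^m)^{\otimes N}$ with the span of the occupation-number states $\ket{n_1,\dots,n_m}$ that have $\sum_xn_x=N$. Let $\Pi_N$ be the projector onto this span in $\ell^2(\mathbb N)^{\otimes m}$. Let $C_x$ be the cosine operator of~\cite{SG64},
\[
\frac12\sum_{r\ge0}\big(\ket r\bra{r+1}+\ket{r+1}\bra r\big),
\]
acting on factor $x$. It is Hermitian with norm at most $1$. For $h:[m]\to\{-1,1\}$, define the positive semidefinite operator
\[
M_h=\Pi_N\prod_x\big(I+h(x)C_x\big)\Pi_N=\sum_{X\subseteq[m]}\Big(\prod_{x\in X}h(x)\Big)\,\Pi_N\Big(\prod_{x\in X}C_x\Big)\Pi_N .
\]
A matrix entry of $\prod_{x\in X}C_x$ vanishes unless every $x\in X$ is occupied in its row or in its column. Hence only sets with $|X|\le2N$ contribute, and $M_h$ has degree at most $2N$ in the values of $h$.

Put $\cG_N=\cG$ if $N\le N_0$, and let $\cG_N$ consist of all functions otherwise. For every polynomial $\nu$ of degree at most $4$, the average of $\nu(h)M_h$ over $\cG_N$ equals its average over all functions. Taking $\nu=1$ shows that $\{M_h/|\cG_N|\}_{h\in\cG_N}$ is a POVM on the symmetric subspace. We apply it to $\ket\phi^{\otimes N}$.

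Let $Z=\edge_D(h)$, which is linear in $h$. By the same observation, $\E Z^2$ and $\E Z^4$ do not change if we instead measure every factor $x$ separately with the POVM $\{(I\pm C_x)/2\}$ and call the outcome $h(x)$. We compute the moments for this product measurement.

\emph{The moments.} We use the standard fact that a Poisson mixture of tensor powers is a coherent state with a random phase. Write $\pi_t(r)=e^{-t}t^r/r!$. The multinomial expansion gives, for every angle $\vartheta$,
\[
\sum_{N\ge0}e^{iN\vartheta}\sqrt{\pi_\lambda(N)}\,\ket\phi^{\otimes N}=\bigotimes_x\ \sum_{r\ge0}\big(e^{i\vartheta}f(x)\big)^r\sqrt{\pi_{\lambda D(x)}(r)}\,\ket r .
\]
Averaging the density matrix over a uniform $\vartheta\in[0,2\pi)$ removes the cross terms between different $N$, and leaves exactly our input state. So we may assume that the input is this product state, for a uniformly random $\vartheta$.

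Given $\vartheta$, the signs $f(x)h(x)$ are independent with means $b(\lambda D(x))\cos\vartheta$, where by Cauchy--Schwarz and Jensen's inequality
\[
1\ge b(t):=\sum_r\sqrt{\pi_t(r)\pi_t(r+1)}=\E_{r\sim\pi_t}\sqrt{\frac t{r+1}}\ \ge\ \sqrt{\frac t{t+1}} .
\]
Put $a=\sum_xD(x)\,b(\lambda D(x))$ and $s^2=\sum_xD(x)^2$. Then $Z=a\cos\vartheta+Y$, where, given $\vartheta$, the variable $Y$ is a sum of independent centered terms. We have $\E[Y^2\mid\vartheta]\ge s^2\sin^2\vartheta$. The fourth central moment of a random sign is at most $4/3$, so also $\E[Y^4\mid\vartheta]\le3s^4$. Therefore
\[
\E Z^2\ge\tfrac12(a^2+s^2),\qquad\E Z^4\le8(a^4+3s^4)\le24(a^2+s^2)^2 .
\]
These bounds hold for our POVM as well, and the Paley--Zygmund inequality gives
\[
\Pr[|Z|\ge a/2]\ge\Pr\big[Z^2\ge\tfrac12\E Z^2\big]\ge\frac{(\E Z^2)^2}{4\,\E Z^4}\ge\frac1{384}.
\]

\emph{Conclusion.} Some set of at most $n$ points has mass at least $1/2$. Hence the points with $D(x)\ge1/(4n)$ have mass at least $1/4$. Using $\lambda\le4n$, we get
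\[
\frac a2\ge\frac18\sqrt{\frac\lambda{\lambda+4n}}\ge\frac1{24}\sqrt{\frac\lambda n}.
\]
The actual measurement takes $N_0$ examples and returns a fixed element of $\cG$ if $N'>N_0$. By Markov's inequality, this happens with probability at most $10^{-3}$. The lemma follows because $1/384-10^{-3}>10^{-3}$.
\end{proof}

\end{document}
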